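\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\aw}{amw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LCL}{\textsc{Locally Checkable Labeling}}

\title{A dichotomy for locally checkable problems\\ on all classes of graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex labeling problem is locally checkable if each vertex only constrains its own label and, up to a threshold, the number of its in- and out-neighbors with each label. Examples are \textsc{Independent Set}, \textsc{Dominating Set}, \textsc{Kernel} and \textsc{List Homomorphism}. Such problems are tractable when the mim-width, or its directed analogue, is small. We give a condition that is both sufficient and necessary.

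Let $\aw_c(G)$ be the largest treewidth of a union of $c$ semi-induced matchings of $G$. Assume that \textsc{3-Sat} needs circuits of size $2^{N^{\Omega(1)}}$. We prove that, on an arbitrary class of graphs or digraphs, all locally checkable problems with lists and weights can be solved in time $2^{O(n^\epsilon)}$ for every $\epsilon>0$ if and only if $\aw_c=n^{o(1)}$ for every $c$. A parallel statement characterizes quasi-polynomial time. The algorithm is unconditional and needs no decomposition or representation. It runs in quasi-polynomial time on some classes of mim-width $\Omega(\sqrt n)$.

We also answer three questions of Jaffke, Kwon, and Telle on the bi-mim-width of reflexive intersection digraphs and of digraph powers.
\end{abstract}

\section{Introduction}

A \emph{locally checkable problem} asks for a labeling of the vertices of a graph with $q$ labels, subject to conditions on how many neighbors of each label a vertex has, counted up to a threshold $d$. The framework is due to Telle and Proskurowski~\cite{TP}. Bui-Xuan, Telle, and Vatshelle~\cite{BTV} and Belmonte and Vatshelle~\cite{BV} showed that these problems take polynomial time when a decomposition of bounded mim-width is given. This explained at once why they are easy on interval graphs, permutation graphs and many other intersection classes. Bergougnoux, Dreier, and Jaffke~\cite{BDJ} extended the result to a logic.

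Jaffke, Kwon, and Telle~\cite{JKT} carried the approach over to digraphs. They defined bi-mim-width and directed locally checkable problems, and they bounded the width of several classes of reflexive intersection digraphs.

All of these results give sufficient conditions. They leave open which classes actually make locally checkable problems easy, and whether large mim-width forces hardness. In this paper we determine the boundary for every class of graphs or digraphs, at the scales of subexponential and quasi-polynomial time. It turns out to lie beyond mim-width.

A matching $\{(u_i,v_i)\}$ in a digraph is \emph{semi-induced} if there is no edge $(u_i,v_j)$ with $i\ne j$. Small bi-mim-width means that a single decomposition is good for all semi-induced matchings. We let the decomposition depend on the matchings. The \emph{adaptive mim-width of order $c$}, written $\aw_c(G)$, is the largest treewidth of a union of $c$ semi-induced matchings of $G$.

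We study a general problem, \LCL{}, defined in Section~\ref{sec:prelim}. It contains all directed vertex subset and vertex partitioning problems of~\cite{JKT}, with lists and weights. Throughout, $n\geq 2$ is the number of vertices, and running times omit a factor polynomial in the input length.

\begin{mainthm}\label{thm:alg}
There is a deterministic algorithm that, given an instance of \LCL{} on a digraph $G$ and positive integers $L,t$ with $\aw_{400qL^2}(G)\le t$, solves the instance in time
\[
  2^{O(t\,n^{2/L}\,q^2d^2L^4\log^5 n)}.
\]
\end{mainthm}

A large constant $L$ makes the overhead in the exponent an arbitrarily small power of $n$, and $L=\lceil\log_2 n\rceil$ makes it polylogarithmic. Both choices have a converse under the following hypothesis, a weak form of the non-uniform Exponential Time Hypothesis for all large input lengths. It concerns circuits because we do not assume that members of a class can be constructed efficiently.

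\begin{hypothesis}
There is $\zeta>0$ such that, for all sufficiently large $N$, every circuit deciding \textsc{3-Sat} on formulas of at most $N$ bits has size at least $2^{N^\zeta}$.
\end{hypothesis}

\begin{mainthm}\label{thm:dich}
Assume the Hypothesis, and let $\mathcal C$ be any class of graphs or digraphs. The following are equivalent on $\mathcal C$.
\begin{enumerate}
\item[(A1)] For all fixed $c$ and $\epsilon>0$, we have $\aw_c(G)=O(n^\epsilon)$.
\item[(A2)] For all fixed $q,d$ and $\epsilon>0$, \LCL{} is solvable in time $2^{O(n^\epsilon)}$.
\item[(A3)] For every fixed reflexive digraph $D$ and $\epsilon>0$, \textsc{List $D$-Homomorphism} is solvable in time $2^{O(n^\epsilon)}$.
\end{enumerate}
The following, in which $c,q,d,D$ are not fixed, are also equivalent on $\mathcal C$.
\begin{enumerate}
\item[(B1)] $\aw_c(G)\le(c+\log n)^{O(1)}$.
\item[(B2)] \LCL{} is solvable in time $2^{(q+d+\log n)^{O(1)}}$.
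\item[(B3)] \textsc{List $D$-Homomorphism} is solvable in time $2^{(|V(D)|+\log n)^{O(1)}}$.
\end{enumerate}
The Hypothesis is used only for (A3)$\Rightarrow$(A1) and (B3)$\Rightarrow$(B1).
\end{mainthm}

So there is essentially one reason for hardness. If \textsc{Dominating Set}, \textsc{Kernel} or any other locally checkable problem is NP-hard on $\mathcal C$, then infinitely many members of $\mathcal C$ contain a subdivided wall of polynomial size that is covered by a bounded number of semi-induced matchings. One cannot expect a split into polynomial and NP-hard cases at this level of generality. Under the Exponential Time Hypothesis, the graphs with at most $\log^2 n$ non-isolated vertices fall into neither case.

Our last theorem compares the new condition with bi-mim-width.

\begin{mainthm}\label{thm:classes}
\begin{enumerate}
\item[(i)] A digraph of bi-mim-width $w$ has $\aw_c\le 3cw$ for all $c$. There are arbitrarily large graphs of mim-width $\Omega(\sqrt n)$ with $\aw_c\le15c^2$ for all $c$.
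\item[(ii)] Reflexive permutation digraphs and reflexive rooted directed path digraphs can have bi-mim-width $\Omega(n)$. For some fixed $D$, \textsc{List $D$-Homomorphism} is NP-complete on both classes, even when a representation is given.
\item[(iii)] For infinitely many $r$, there is a digraph of linear bi-mim-width at most $3$ whose $r$-th power has bi-mim-width $\Omega(r)$.
\end{enumerate}
\end{mainthm}

By (i), Theorem~\ref{thm:alg} gives quasi-polynomial time on all classes of polylogarithmic bi-mim-width, and on some where every decomposition has polynomial width. It does not compute a decomposition; finding an optimal one is NP-hard even for constant width~\cite{BBD,DLN}. Parts (ii) and (iii) give negative answers to the three structural questions in the conclusion of~\cite{JKT}.

\medskip
\emph{Earlier characterizations.}
The closest results concern constraint satisfaction and model checking. Grohe~\cite{Grohe} and Marx~\cite{Marx10} showed that treewidth governs constraint satisfaction of bounded arity. Kreutzer and Tazari~\cite{KT} and Ganian et al.~\cite{Ganian} proved converses to Courcelle's theorem for subgraph-closed classes, the latter also using vertex labels and a non-uniform hypothesis. In those settings an unwanted edge can be ignored or deleted. A locally checkable problem cannot do this, which is why dense classes can be easy. Letting the decomposition depend on the instance is the idea behind Marx's adaptive and submodular widths of hypergraphs~\cite{Marx11,Marx13}, from which we borrow the name. The use of several matchings in place of one induced structure matters: Bonnet and Chang~\cite{BC} showed that \textsc{Independent Set} stays NP-hard when a certain planar induced minor is excluded.

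\medskip
\emph{The method.}
Most of the work lies in Theorem~\ref{thm:alg}. We show that every solution has a short partial description that splits the instance into smaller independent parts. The outline is the flow--cut duality of Leighton and Rao~\cite{LR}. Korhonen and Lokshtanov~\cite{KL} sampled paths from flows to find induced minors, Korchemna et al.~\cite{Korchemna} rounded fractionally covered separators, and Chudnovsky et al.~\cite{CPPT} guessed small parts of an optimal solution in approximation schemes. The new ingredient is a system of prices that depends on the solution and works at several length scales. A vertex is charged for the traffic through its neighborhood, even if that traffic avoids the vertex itself. We obtain these prices from a Nash equilibrium in place of a linear program.

\medskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:width} introduces the parameter and proves Theorem~\ref{thm:classes}(i). Section~\ref{sec:hard} contains the lower bounds and the rest of Theorem~\ref{thm:classes}. Theorems~\ref{thm:alg} and~\ref{thm:dich} are proved in Section~\ref{sec:alg}.

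\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$.

\paragraph{Undirected graphs.}
If a vertex-weighted graph has treewidth at most $t$, then one can delete at most $t+1$ vertices so that every component has at most half of the total weight. We fix $\alpha\in(0,1)$ such that, for every even $h\ge4$, some cubic graph on $h$ vertices has at least $\alpha|S|$ edges leaving each vertex set $S$ with $|S|\le h/2$; see~\cite{Bollobas}. We call these graphs \emph{expanders}. They have treewidth $\Omega(h)$.

\paragraph{Digraphs.}
Loops are allowed, and a digraph is \emph{reflexive} if all loops are present. An undirected graph is treated as the digraph with both directions of each edge. The power $G^r$ has an edge from $u$ to $v\neq u$ when $G$ has a directed path of length at most $r$ from $u$ to $v$.

For $A\subseteq V(G)$, let $G[A\to\bar A]$ be the bipartite graph formed by the edges directed from $A$ to its complement. The \emph{value} of the cut $(A,\bar A)$ is the size of a largest induced matching of $G[A\to\bar A]$ plus that of $G[\bar A\to A]$. A \emph{branch decomposition} is a tree with leaf set $V(G)$ whose internal nodes have degree three. Each of its edges defines a cut, and its width is the largest value of these cuts. The \emph{bi-mim-width} is the least width of a branch decomposition, and the \emph{linear bi-mim-width} allows only caterpillars~\cite{JKT}. For an undirected graph, the bi-mim-width is twice the mim-width.

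\paragraph{Locally checkable problems.}
An instance of \LCL{} consists of a digraph $G$, positive integers $q,d$, and a cost table for each vertex. Under a labeling $\lambda\colon V(G)\to[q]$, the table of $v$ gives a value in $\mathbb Z\cup\{\infty\}$ as a function of $\lambda(v)$ and the $2q$ numbers
\[
 \min\{d,|N^+(v)\cap\lambda^{-1}(i)|\},\qquad \min\{d,|N^-(v)\cap\lambda^{-1}(i)|\}\qquad(i\in[q]).
\]
The task is to minimize the sum of these values. \textsc{List $D$-Homomorphism} asks for an edge-preserving map $V(G)\to V(D)$ sending each vertex into its given list. It is a special case with $q=|V(D)|$ and $d=1$.

\section{Adaptive mim-width}\label{sec:width}

\begin{definition}[Adaptive mim-width]
Let $E\subseteq V\times V$. A set $\{(u_i,v_i):i\in[m]\}\subseteq E$ is a \emph{semi-induced matching} of $E$ if its $2m$ ends are distinct and $(u_i,v_j)\notin E$ whenever $i\ne j$. An undirected graph $H$ is \emph{$c$-covered} in a digraph $G$ if $V(H)\subseteq V(G)$ and $E(H)$ is obtained from a union of at most $c$ semi-induced matchings of $E(G)$ by forgetting directions. We let $\aw_c(G)$ be the largest treewidth of a graph that is $c$-covered in $G$.
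\end{definition}

Subgraphs of $c$-covered graphs are $c$-covered, and $\aw_c$ does not increase when vertices are deleted.

\begin{lemma}\label{lem:compare}
If $G$ has bi-mim-width $w$, then $\aw_c(G)\le3cw$.
\end{lemma}
\begin{proof}
Let $H$ be $c$-covered and take a branch decomposition of width $w$. The edges of a semi-induced matching that go from $A$ to $\bar A$ form an induced matching of $G[A\to\bar A]$. Hence at most $cw$ edges of $H$ cross each cut of the decomposition. Put every vertex in the bag of its leaf. For each edge $uv$ of $H$, put $u$ and $v$ in all bags on the tree path between them. This is a tree decomposition with bags of size at most $\max\{3cw,cw+1\}$.
\end{proof}

There is no bound in the other direction.

\begin{proposition}\label{prop:gap}
For each prime $p\ge5$, there is a graph $G_p$ on $p^2-1$ vertices with mim-width $\Omega(p)$ and $\aw_c(G_p)\le15c^2$ for all $c$.
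\end{proposition}
\begin{proof}
Let $\Gamma_p$ be the graph on $\mathbb F_p^2\setminus\{0\}$ that joins $(x,y)$ to $(x\pm y,y)$ and $(x,y\pm x)$, without loops. The Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$ for the two corresponding matrices have edge expansion bounded away from zero~\cite[Section 4.4]{Lubotzky}. Hence so do their quotients $\Gamma_p$. Obtain $G_p$ from $\Gamma_p$ by joining all pairs that differ in both coordinates. A \emph{line} is a row or a column. Every line induces a cycle or an edgeless graph in $G_p$.

Every branch decomposition has a cut with at least a third of the vertices on each side. This cut is crossed by $\Omega(p^2)$ edges of $\Gamma_p$, and one of the $2p$ lines contains $\Omega(p)$ of them. At least a fifth of those form an induced matching. So the mim-width is $\Omega(p)$.

Now consider a semi-induced matching $\{(u_i,v_i)\}$ with at least seven edges. For $i\ne j$, the vertices $u_i$ and $v_j$ share a line. Hence some line $\ell$ through $v_1$ contains three tails. A vertex outside $\ell$ shares a line with at most one vertex of $\ell$. Therefore all heads lie on $\ell$, and then so do all tails.

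Thus a $c$-covered graph consists of at most $6c$ edges together with edges inside at most $c$ lines. Delete the ends of the former edges and the at most $c^2$ intersection points of the lines. What remains has maximum degree at most two. The treewidth is therefore at most $12c+c^2+2\le 15c^2$.
\end{proof}

\section{Classes of digraphs of large adaptive mim-width}\label{sec:hard}

\subsection{Hardness from semi-induced matchings}

A \emph{network} is a graph of maximum degree at most three with a Boolean variable on each edge and, at each vertex, a constraint on the incident variables. A \textsc{3-Sat} formula can be turned in polynomial time into an equisatisfiable planar network: make it planar~\cite{Lichtenstein}, and replace each variable by a tree of equality constraints. Edges can be subdivided by inserting further equality constraints.

\begin{lemma}\label{lem:network}
For each $c$ there is a reflexive digraph $D_c$ on $O(c^3)$ vertices with the following property. Given $G$, a network $H$ that is $c$-covered in $G$, and the covering matchings, one can compute in polynomial time lists such that $G$ has a list $D_c$-homomorphism if and only if $H$ is satisfiable.
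\end{lemma}
\begin{proof}
The vertices of $D_c$ are the sets of at most three triples from $[c]\times\{\mathrm{tail},\mathrm{head}\}\times\{0,1\}$ with distinct first entries. There is an edge from $A$ to $A'$ unless $(i,\mathrm{tail},b)\in A$ and $(i,\mathrm{head},1-b)\in A'$ for some $i$ and $b$.

We may assume that each edge of $H$ comes from exactly one of the matchings $M_1,\dots,M_c$. The list of $v\in V(H)$ has one set for each assignment satisfying the constraint at $v$. For each edge at $v$, this set records the index of its matching, the role of $v$, and the assigned bit. All other vertices get the list $\{\emptyset\}$. The only edges of $G$ from a tail of $M_i$ to a head of $M_i$ are those of $M_i$. So a choice from the lists is a homomorphism exactly when the two ends of every edge of $H$ agree on its bit.
\end{proof}

\begin{proposition}\label{prop:hard}
There is a constant $C_0$ such that, if $N\ge2$ and $\aw_c(G)\ge N^{C_0}$, then a circuit of size $(cn)^{O(1)}$ reduces \textsc{3-Sat} on at most $N$ bits to \textsc{List $D_c$-Homomorphism} on the fixed digraph $G$.
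\end{proposition}
\begin{proof}
Let $H$ be a $c$-covered graph of treewidth at least $N^{C_0}$. A graph of treewidth $t$ has a grid minor of side $t^{\Omega(1)}$~\cite{CC}. Hard-wire $G$, the matchings, and a model of such a minor in $H$. Turn the input formula into a planar network, and draw a subdivision of it in a grid of side $N^{O(1)}$ in polynomial time~\cite{Valiant}. For large enough $C_0$, this gives a model of the network as a minor of $H$. Since its maximum degree is at most three, we obtain a subdivision of it as a subgraph of $H$. Apply Lemma~\ref{lem:network}.
\end{proof}

\subsection{Reflexive intersection digraphs and powers}

In an intersection digraph, each vertex $v$ has two sets $S_v,T_v$, and $(u,v)$ is an edge when $S_u\cap T_v\neq\emptyset$. For \emph{permutation digraphs} the sets are segments between two parallel lines. For \emph{rooted directed path digraphs} they are directed paths in a tree oriented away from its root.

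In this subsection, $F$ is a bipartite graph of maximum degree at most three, with vertex set $[m]$ and sides $A,A'$. We partition $E(F)$ into three matchings. Let $F^*$ be the graph on $V(F)\cup E(F)$ obtained by subdividing every edge once. If $F$ is itself a once-subdivided expander, then $F^*$ has $O(m)$ vertices and treewidth $\Omega(m)$.

\begin{proof}[Proof of Theorem~\ref{thm:classes}(ii)]
We construct in each class a digraph on $V(F)\cup E(F)$ with the following property. For each edge $e=xy$ with $x\in A$ and $y\in A'$, the only out-neighbor of $e$ in $A$ is $x$, and the only in-neighbor of $e$ in $A'$ is $y$.

For rooted directed path digraphs, take a star with leaf set $V(F)$, rooted at its center. Let $S_z=T_z=\{z\}$ for $z\in V(F)$. Let $S_e$ and $T_e$ be the paths from the root to $x$ and to $y$.

For permutation digraphs, write $\langle s,s'\rangle$ for the segment from $(s,0)$ to $(s',1)$, and set
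\begin{align*}
 S_x=T_x&=\langle3x,\,3x+3m\rangle, & S_e&=\langle3x-1,\,3x+3m+1\rangle,\\
 S_y=T_y&=\langle3y+3m,\,3y\rangle, & T_e&=\langle3y+3m-1,\,3y+1\rangle.
\end{align*}

In both cases the property holds, and $S_e$ meets $T_e$, so the digraph is reflexive. Each matching $M$ of $F$ gives two semi-induced matchings, $\{(e,x):e=xy\in M\}$ and $\{(y,e):e=xy\in M\}$. Hence $F^*$ is $6$-covered. For a subdivided expander $F$, Lemma~\ref{lem:compare} gives the bound on the width. For a subdivided network $F$, Lemma~\ref{lem:network} gives NP-hardness with $D=D_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(iii)]
Start with the vertices $V(F)\cup E(F)$. For each edge $e$ and each of its ends $i\in[m]$, add a directed path of length $i$ from $e$ to a new vertex $a_{e,i}$. For each $z\in[m]$, add a directed path of length $m+1-z$ from a new vertex $b_z$ to $z$. So far the underlying graph is a disjoint union of paths; order the vertices along these paths, one path after another. Obtain $G$ by adding all edges $(a_{e,i},b_z)$ with $z\le i$.

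At most one path edge crosses a cut given by a prefix of the order. The out-neighborhoods of the vertices $a_{e,i}$ are nested, so the other edges contribute at most one to an induced matching in each direction. Singleton cuts have value at most two. Thus $G$ has linear bi-mim-width at most $3$.

A directed path from $e$ to $z$ has length $m+2+i-z$ for an end $i\ge z$ of $e$. Hence $(e,z)$ is an edge of $G^{m+2}$ exactly when $z$ is an end of $e$. Each matching of $F$ gives one semi-induced matching with heads in $A$ and one with heads in $A'$, so $F^*$ is $6$-covered in $G^{m+2}$. Take a subdivided expander for $F$ and apply Lemma~\ref{lem:compare}.
\end{proof}

\section{Algorithmic applications}\label{sec:alg}

In Section~\ref{sec:guess} we put the problem in a form suited to recursion and state a separation lemma. Sections~\ref{sec:prices}--\ref{sec:round} prove that lemma, and Section~\ref{sec:finish} derives the main theorems. We fix $n,L,t$ and put
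\[
 B=\max\{2,n^{1/L}\},\qquad\theta=\lceil8\ln n\rceil,\qquad\beta=\alpha/24 .
\]

\subsection{Systems and guesses}\label{sec:guess}

\begin{definition}[System]
A \emph{system} consists of a set $V$ with $|V|\le n$, relations $E_1,\dots,E_k\subseteq V\times V$, and functions $\varphi_v\colon\{0,1\}^k\times\{0,\dots,d\}^k\to\mathbb Z\cup\{\infty\}$ for $v\in V$. Write $N_a(v)=\{u:(u,v)\in E_a\}$. A \emph{solution} is a tuple $X=(X_1,\dots,X_k)$ of subsets of $V$. Its \emph{value} is $\sum_v\varphi_v(\chi^v,\nu^v)$, where $\chi^v_a$ indicates whether $v\in X_a$, and $\nu^v_a=\min\{d,|N_a(v)\cap X_a|\}$.

The system is \emph{tame} if every union of at most $200kL^2$ matchings, each semi-induced in one of the relations, has treewidth at most $t$.
\end{definition}

\begin{definition}[Guess]
A \emph{guess} consists of a set $Z\subseteq V$ and, for each $a\in[k]$, a set $Y_a\subseteq V$ and a sequence $\mathbf v_a$ of vertices, with repetitions allowed. Its \emph{length} is $|Z|+\sum_a(|Y_a|+|\mathbf v_a|)$. A vertex $u$ is \emph{$a$-heavy} if $u\in N_a(v)$ for at least $\theta$ terms $v$ of $\mathbf v_a$. Put
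\[
 F_a=Z\cup Y_a\cup\{u:u\text{ is $a$-heavy}\}.
\]
A solution $X$ \emph{agrees} with the guess if $X_a\cap F_a=Y_a$ for all $a$.
\end{definition}

Note that a short guess can fix a solution on large sets $F_a$. The \emph{residual system} of a guess has the relations
\[
 E'_a=\{(u,v)\in E_a:\ u\notin F_a\text{ and }|N_a(v)\cap Y_a|<d\}.
\]
Its function $\varphi'_v(\chi,\nu)$ is infinite if, for some $a$ with $v\in F_a$, the bit $\chi_a$ differs from the indicator of $v\in Y_a$. Otherwise it equals $\varphi_v(\chi,\nu')$, where $\nu'_a=\min\{d,\nu_a+|N_a(v)\cap Y_a|\}$. Its \emph{components} are those of the undirected graph underlying $\bigcup_aE'_a$.

\begin{observation}\label{obs:residual}
A solution that agrees with the guess has the same value in the residual system as before, and every other solution has infinite value. The optimum of the residual system is the sum of the optima of its components. If the system is tame, then so are these components.
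\end{observation}
\begin{proof}
The first two statements follow from the definitions. Each relation of a component has the form $E_a\cap(S\times R)$, and its semi-induced matchings are semi-induced in $E_a$.
\end{proof}

\begin{lemma}[Separation lemma]\label{lem:sep}
There is $K=O(tB^2k^2d^2L^4\log^3n)$ such that every solution of a tame system with $|V|\ge2$ agrees with a guess of length at most $K$ whose residual components have at most $(1-\beta/2)|V|$ vertices each.
\end{lemma}

If $|V|<1/\beta$, take $Z=V$, $Y_a=X_a$ and empty sequences. For the proof we therefore fix a tame system with $|V|\ge1/\beta$ and a solution $X$. The prices and partitions constructed below serve only to prove that the guess exists. The algorithm does not compute them.

\subsection{Prices}\label{sec:prices}

Let $h$ be the least even integer greater than $144L^2(t+1)/\alpha$. Put
\[
 \xi=\frac1{48^2\,hBkL},\qquad \ell_j=\frac{B^j}{n}\quad(0\le j\le L).
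\]
A \emph{step} is a tuple $(u,v,a,j,I)$ with $(u,v)\in E_a$, $u\ne v$, $0\le j\le L$, $I\subseteq V$ and $|I|<d$. It has \emph{sender} $u$, \emph{receiver} $v$, \emph{level} $j$ and \emph{class} $(a,j)$, and it \emph{ignores} the vertices of $I$. The set $I$ plays the role of the knapsack-cover inequalities of~\cite{Carr}; it is empty when $d=1$.

A \emph{route} from $z$ to $z'$ is a sequence of distinct vertices from $z$ to $z'$, together with a step between every two consecutive ones, in either direction. If $z=z'$, the route is empty. A \emph{flow} assigns to each ordered pair $(z,z')\in V^2$ a probability distribution on its routes and an extra symbol $\bot$, which has no steps and stands for giving up. Let $\mathbf R$ be obtained by choosing a pair uniformly and sampling from its distribution. Let $f(s)$ be the probability that $\mathbf R$ contains the step $s$. The \emph{mass} of a set of steps is the sum of their $f$-values.

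There are three kinds of \emph{resources}. Each has a price in $[0,1]$, a load and a capacity, and we name it by its price.
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Price & The load is the mass of the steps & Capacity\\ \hline\hline
$p(z)$, $z\in V$ & with sender or receiver $z$ & $\xi$\\
$y_a(x)$, $x\in X_a$ & $(\cdot,v,a,\cdot,I)$ with $x\in N_a(v)\setminus I$ & $\xi$\\
$b_{a,j}(u)$, $u\in V$ & $(\cdot,v,a,j,\cdot)$ with $u\in N_a(v)$ & $48\xi$\\ \hline
\end{tabular}
\end{center}
The cost of a step $s=(u,v,a,j,I)$ is
\[
 \cost(s)=\ell_j+p(u)+p(v)+b_{a,j}(u)+\sum_{x\in(X_a\cap N_a(v))\setminus I}y_a(x),
\]
and we say that $s$ \emph{pays for} the resources in this expression. Resources of the first two kinds are paid for by exactly the steps that load them. This is not true of the third kind.

The cost of a route is the sum over its steps, and $\bot$ costs $1$. Let $\dist(z,z')\in[0,\infty]$ be the least cost of a route from $z$ to $z'$. This is a metric, with infinite distances allowed.

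\begin{lemma}\label{lem:nash}
There are prices and a flow with the following properties.
\begin{enumerate}
\item[(P1)] $\sum_sf(s)\cost(s)\le1$, and a pair uses $\bot$ with positive probability only if its distance is at least $1$.
\item[(P2)] A resource with positive price has load at least its capacity.
\item[(P3)] A resource paid for by a step of positive mass has load at most its capacity.
\item[(P4)] All resources $p(z)$ and $y_a(x)$ have load at most $\xi$, and their prices sum to at most $1/\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a finite game whose players are the ordered pairs and the resources. A pair chooses a route or $\bot$ and minimizes its cost. A resource chooses a price in $\{0,1\}$ and maximizes $\text{price}\cdot(\text{load}-\text{capacity})$. By Nash's theorem~\cite{Nash}, there is an equilibrium in mixed strategies. The strategies of the pairs form our flow, and we take the expected prices.

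Costs are affine in the prices, and the players randomize independently. So each pair uses only options of minimum cost, which is at most $1$. This gives (P1). A resource with load below its capacity has price $0$, which gives (P2). A resource with load above its capacity has price $1$. A step paying for it then costs more than $1$ and is never used, which gives (P3).

The bound on the loads in (P4) follows from (P3). By (P2), $\xi$ times the sum of the prices in (P4) is at most the sum of $\text{price}\cdot\text{load}$ over these resources. That sum is at most $\sum_sf(s)\cost(s)\le1$.
\end{proof}

We fix these prices and this flow.

\subsection{Many pairs are far apart}

The next lemma is the only place where tameness is used.

\begin{lemma}\label{lem:far}
At least $\beta|V|^2$ ordered pairs have distance at least $1$.
\end{lemma}
\begin{proof}
Suppose not. Then $\Pr[\mathbf R=\bot]<\beta$ by (P1). We will embed most of an expander in a union of few semi-induced matchings.

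\medskip
(Sampling.) Let $Q$ be an expander on $h$ vertices, and partition its edges into four matchings by Vizing's theorem. Choose independent uniform vertices $\tau(i)\in V$ for $i\in V(Q)$. For each edge $ii'$, oriented arbitrarily, sample independently from the distribution of the pair $(\tau(i),\tau(i'))$. The samples within one matching are independent copies of $\mathbf R$.

An edge \emph{fails} if its sample is $\bot$ or empty. This has probability at most $\beta+1/|V|\le2\beta$. By Markov's inequality, with probability at least $1/2$, at most $6\beta h=\alpha h/4$ of the $3h/2$ edges fail.

A route \emph{touches} a vertex $z$ if $z$ is an end of one of its steps. For a class $\kappa=(a,j)$, it \emph{touches} $(u,\kappa)$ if it has a step of class $\kappa$ with a receiver $v$ such that $u\in N_a(v)$. Call $(u,\kappa)$ \emph{active} if $u$ is the sender of a step of class $\kappa$ with positive mass. There are at most $3kLn$ vertices and active pairs in total. By (P3) and (P4), $\mathbf R$ touches each of them with probability at most $48\xi$. The probability that a given one is touched by at least $L$ samples of a given matching is thus at most
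\[
 (48\xi h)^L=(48BkL)^{-L}\le\frac1{48kLn}.
\]
By the union bound, none of these events occurs with probability at least $3/4$. We can therefore fix an outcome in which at most $\alpha h/4$ edges fail, and each vertex and each active pair is touched by at most $4L$ sampled routes. Discard the samples of the failed edges.

\medskip
(Shortcutting.) Let $S_\kappa$ be the set of senders of all sampled steps of class $\kappa$. For a sampled route $P$, let $R_\kappa(P)$ be the set of receivers of its steps of class $\kappa$. Let $\Gamma_P$ be the undirected graph formed by the pairs of distinct vertices in
\[
 \bigcup_{\kappa=(a,j)}E_a\cap\bigl(S_\kappa\times R_\kappa(P)\bigr).
\]
It contains $P$. Let $P^*$ be a path with the fewest edges in $\Gamma_P$ between the ends of $P$. Give each edge of $P^*$ a direction and a class that witness its membership in $\Gamma_P$. Let $H$ be the union of the paths $P^*$, viewed as a graph on $V$.

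If $z$ is an end of an edge of class $\kappa$ on $P^*$, then either $P$ touches $z$, or $z\in S_\kappa$ and $P$ touches the active pair $(z,\kappa)$. Hence $z$ is an end of at most $16L$ edges of each class. Moreover, $z$ is an end of at most $8L$ sampled steps, so it lies in at most $8L$ sets $S_\kappa$. Thus $z$ lies on at most $4L+8L\cdot4L\le36L^2$ of the paths $P^*$.

\medskip
(Coloring.) Fix an edge $(u,v)$ of class $\kappa=(a,j)$. We count the edges $(u',v')$ of class $\kappa$ with $(u,v')\in E_a$. If one lies on $P^*$, then $P$ touches $(u,\kappa)$, so there are at most $4L$ choices of $P$. In $\Gamma_P$, each such $v'$ is equal or adjacent to $u$. Since $P^*$ is a shortest path, these vertices lie among three consecutive vertices of $P^*$, which meet at most four of its edges. This gives at most $16L$ edges in total. At most $32L$ further edges of class $\kappa$ share an end with $(u,v)$.

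Draw an arc from $(u,v)$ to each of the other edges just counted. The resulting digraph on the edges of class $\kappa$ has out-degree at most $48L$, so it has a proper coloring with $96L+1$ colors. Each color class is a semi-induced matching of $E_a$. Therefore $H$ is a union of at most $k(L+1)(96L+1)\le200kL^2$ such matchings, and its treewidth is at most $t$.

\medskip
(Separating.) Choose $S\subseteq V$ with $|S|\le t+1$ such that each component of $H-S$ contains $\tau(i)$ for at most $h/2$ indices $i$. Partition $V(Q)$ according to these components, with a singleton part for each $i$ with $\tau(i)\in S$. At least $\alpha h/2$ edges of $Q$ join different parts. Each of them fails or has a path $P^*$ that meets $S$. Hence
\[
 \alpha h/2\le\alpha h/4+36L^2(t+1),
\]
which contradicts the choice of $h$.
\end{proof}

\subsection{From prices to a short guess}\label{sec:round}

Define the effective prices of senders and receivers by
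\[
 \sigma_a(u)=\min_{0\le j\le L}\bigl(\ell_j+b_{a,j}(u)\bigr),\qquad
 w_a(v)=\min_{|I|<d}\ \sum_{x\in(X_a\cap N_a(v))\setminus I}y_a(x).
\]
Then $1/n\le\sigma_a(u)\le2$, and
\begin{equation}\label{eq:edge}
 \dist(u,v)\le p(u)+p(v)+\sigma_a(u)+w_a(v)\qquad\text{for all }(u,v)\in E_a.
\end{equation}
For $x\in X_a$, put $r_a(x)=y_a(x)+p(x)+\sigma_a(x)$.

\begin{lemma}\label{lem:sigma}
If $\sigma_a(u)>1/n$, then there is a level $j$ such that $\sigma_a(u)\le B\ell_j$ and $b_{a,j}(u)$ has load at least $48\xi$. Moreover, $\sum_{x\in X_a}r_a(x)=O(dLB/\xi)$ for every $a$.
\end{lemma}
\begin{proof}
Take the largest $j$ with $\ell_j<\sigma_a(u)$. Then $b_{a,j}(u)>0$, so (P2) gives the bound on the load. If $j<L$, then $\sigma_a(u)\le B\ell_j$ by maximality. If $j=L$, this holds because $B\ell_L\ge2$.

Suppose that $x\in X_a$ is assigned the level $j$ in this way. By (P4), the steps that do not ignore $x$ contribute at most $\xi$ to the load of $b_{a,j}(x)$. So the steps of level $j$ that ignore $x$ have mass at least $\xi$. All steps of level $j$ together have mass at most $1/\ell_j$ by (P1), and each ignores fewer than $d$ vertices. Hence there are at most $d/(\xi\ell_j)$ such vertices $x$. It follows that $\sum_{x\in X_a}\sigma_a(x)\le1+(L+1)Bd/\xi$. The other terms are bounded by (P4).
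\end{proof}

We use the random partition of C\u{a}linescu, Karloff, and Rabani~\cite{CKR} and recall its short analysis. For a partition of $V$ into \emph{clusters}, let $\delta(z)\in(0,\infty]$ be the distance from $z$ to the nearest vertex of another cluster. Note that $\delta(z)\le\delta(z')+\dist(z,z')$. Put $\Lambda=8(1+\ln n)$.

\begin{lemma}\label{lem:ckr}
There is a random partition of $V$ into clusters of size at most $(1-\beta/2)|V|$ such that $\Pr[\delta(z)\le r]\le\Lambda r$ for all $z\in V$ and $r\ge0$.
\end{lemma}
\begin{proof}
Choose $\rho\in[1/4,1/2)$ and an order of $V$ uniformly and independently. Assign each vertex to the first vertex within distance $\rho$ of it. A cluster $C$ has diameter less than $1$, so $|C|^2\le(1-\beta)|V|^2$ by Lemma~\ref{lem:far}. This gives the bound on its size.

If $\delta(z)\le r$, then the first vertex within distance $\rho+r$ of $z$ has distance more than $\rho-r$ from $z$. For the $i$-th closest vertex to $z$ to play this role, $\rho$ must lie in a given interval of length $2r$, and the vertex must precede the $i-1$ closer ones. This has probability at most $8r/i$. Now sum over $i$.
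\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Take the partition of Lemma~\ref{lem:ckr}. For each outcome we construct a guess that agrees with $X$ and removes all pairs between different clusters. We then bound its expected length. Let
\begin{align*}
 Z&=\{z:\ \delta(z)\le4\max\{p(z),1/n\}\},\\
 U_a&=\{u:\ \sigma_a(u)>1/n,\ \ \sigma_a(u)\ge p(u),\ \ \delta(u)\le4\sigma_a(u)\},\\
 W_a&=\{v:\ w_a(v)>0,\ \ w_a(v)\ge p(v),\ \ \delta(v)\le4w_a(v)\}.
\end{align*}
If $(u,v)\in E_a$ joins different clusters, then $\delta(u)$ and $\delta(v)$ are at most four times the largest term on the right of~\eqref{eq:edge}. Therefore
\begin{equation}\label{eq:cover}
 u\in Z\cup U_a\quad\text{or}\quad v\in Z\cup W_a.
\end{equation}
By (P4), $\Ex|Z|\le4\Lambda(1+1/\xi)$. The sets $U_a$ and $W_a$ may be large. We make all of $U_a$ heavy and saturate all of $W_a$.

\medskip
(Making $U_a$ heavy.) Call a step $s$ with receiver $v$ \emph{close} if $\delta(v)\le6B\cost(s)$. Let $\gamma_a$ be the mass of the close steps $(\cdot,\cdot,a,\cdot,\cdot)$. Let $g_a(u)$ be the mass of those among them whose receiver $v$ satisfies $u\in N_a(v)$. By (P1) and Lemma~\ref{lem:ckr},
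\[
 \Ex\gamma_a\le6B\Lambda .
\]

Let $u\in U_a$, and take $j$ from Lemma~\ref{lem:sigma}. If a step $s$ with receiver $v$ loads $b_{a,j}(u)$, then by~\eqref{eq:edge},
\[
 \delta(v)\le\delta(u)+\dist(u,v)\le6\sigma_a(u)+p(v)+w_a(v)\le6B\ell_j+p(v)+w_a(v)\le6B\cost(s).
\]
Thus all these steps are close, and $g_a(u)\ge48\xi$.

On the other hand, if $x\in X_a$ has $g_a(x)>2\xi$, then by (P4) it is ignored by a mass of at least $\xi$ of the steps counted in $\gamma_a$. So there are at most $d\gamma_a/\xi$ such vertices $x$.

If $U_a=\emptyset$, let $\mathbf v_a$ be empty. Otherwise $\gamma_a\ge48\xi$. Sample $\lfloor\theta\gamma_a/(12\xi)\rfloor$ of the steps counted in $\gamma_a$, independently and proportionally to $f$, and let $\mathbf v_a$ list their receivers. For each $u$, the number of terms $v$ with $u\in N_a(v)$ is binomial. Its mean is at least $2\theta$ if $g_a(u)\ge48\xi$, and at most $\theta/6$ if $g_a(u)\le2\xi$. By Chernoff's bounds, a vertex of the first kind fails to be $a$-heavy, or one of the second kind is $a$-heavy, with probability at most $e^{-\theta/4}\le n^{-2}$. Hence we can fix $\mathbf v_a$ such that all of $U_a$ is $a$-heavy and at most $d\gamma_a/\xi$ vertices of $X_a$ are $a$-heavy.

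\medskip
(Saturating $W_a$.) For $x\in X_a$, put $\eta_a(x)=\min\{1,7r_a(x)/\delta(x)\}$, and let $m_a=\sum_{x\in X_a}\eta_a(x)$. We have
\[
 \Ex\eta_a(x)\le\frac1n+\int_{1/n}^1\Pr\Bigl[\delta(x)\le\frac{7r_a(x)}{\omega}\Bigr]\,\mathrm d\omega\le\frac1n+7\Lambda r_a(x)\ln n .
\]
So Lemma~\ref{lem:sigma} gives $\Ex m_a=O(dLB\log^2n/\xi)$.

Let $v\in W_a$ and $x\in X_a\cap N_a(v)$. By~\eqref{eq:edge},
\[
 \delta(x)\le\delta(v)+\dist(x,v)\le6w_a(v)+r_a(x)\le7\max\{w_a(v),r_a(x)\}.
\]
Hence $\eta_a(x)\ge\min\{1,y_a(x)/w_a(v)\}$. By the definition of $w_a(v)$,
\begin{equation}\label{eq:frac}
 \sum_{x\in(X_a\cap N_a(v))\setminus I}\eta_a(x)\ge1\qquad\text{whenever }|I|<d.
\end{equation}

We build a set $Y'_a\subseteq X_a$ in $d$ rounds, starting from the empty set. In each round, consider the sets $(X_a\cap N_a(v))\setminus Y'_a$ for those $v\in W_a$ with $|N_a(v)\cap Y'_a|<d$. By~\eqref{eq:frac}, they have a fractional hitting set of weight $m_a$. As there are at most $n$ of them, they have a hitting set of size at most $(1+\ln n)m_a$ within their union~\cite{Lovasz}, which we add to $Y'_a$. In the end, $|Y'_a|\le d(1+\ln n)m_a$, and $|N_a(v)\cap Y'_a|\ge d$ for all $v\in W_a$.

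\medskip
(Completing the guess.) Consider each $a$ and each $v\in Z$. If $|N_a(v)\cap X_a|\ge d$, add $d$ vertices of $N_a(v)\cap X_a$ to $Y'_a$. Otherwise, append $\theta$ copies of $v$ to $\mathbf v_a$. This makes all of $N_a(v)$ heavy and affects no other vertex, so fewer than $d$ further vertices of $X_a$ become heavy. Finally, put
\[
 Y_a=Y'_a\cup\{x\in X_a:\ x\in Z\text{ or $x$ is $a$-heavy}\}.
\]

Then $X$ agrees with the guess. In every case of~\eqref{eq:cover}, we have $u\in F_a$ or $|N_a(v)\cap Y_a|\ge d$. So each residual component lies within one cluster. The length of the guess is
\[
 O\Bigl(\sum_{a\in[k]}\bigl((d+\theta)(|Z|+\gamma_a/\xi)+d\,m_a\log n\bigr)\Bigr).
\]
Its expectation is $O(kd^2LB\log^3n/\xi)$. Since $1/\xi=O(tBkL^3)$, some partition gives a guess of the required length.
\end{proof}

\subsection{The algorithm and the dichotomy}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
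Form a system on $V(G)$ with $k=2q$. Each label has two relations, namely $E(G)$ and its reverse. The function $\varphi_v$ is infinite unless $v$ belongs to the two sets of one label and to no other set. In that case it is given by the table of $v$. Reversing a semi-induced matching of the reversed relation gives one of $G$. Since $200kL^2=400qL^2$, the system is tame.

We solve tame systems recursively, keeping $n$ and the bound $K$ of Lemma~\ref{lem:sep} fixed. If $|V|=1$, try all solutions. Otherwise, enumerate the guesses of length at most $K$. For each one whose residual components have at most $(1-\beta/2)|V|$ vertices, solve the components recursively and add their optima. Return the smallest sum.

By Observation~\ref{obs:residual} and induction, each sum is the least value of a solution that agrees with the guess. By Lemma~\ref{lem:sep}, an optimal solution agrees with one of the guesses considered. So the result is correct.

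There are $n^{O(K)}$ guesses in each call, and the recursion has depth $O(\log n)$. The tables have $2^{O(kd)}$ entries. The running time is therefore $2^{O(K\log^2n)}$, and $B^2\le4n^{2/L}$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
For (A1)$\Rightarrow$(A2), apply Theorem~\ref{thm:alg} with $L=\lceil8/\epsilon\rceil$. The order $400qL^2$ is a constant, so we may take $t=O(n^{\epsilon/2})$. For (B1)$\Rightarrow$(B2), take $L=\lceil\log_2n\rceil$ and $t=(q+\log n)^{O(1)}$. Statements (A3) and (B3) are special cases of (A2) and (B2).

For the remaining implications, let $G\in\mathcal C$ and $N=\lfloor\aw_c(G)^{1/C_0}\rfloor$. Suppose that our assumed algorithm for \textsc{List $D_c$-Homomorphism} takes time at most $T$ on $G$. If $N\geq2$, Proposition~\ref{prop:hard} gives a circuit of size $(cnT)^{O(1)}$ for \textsc{3-Sat} on at most $N$ bits. By the Hypothesis, either $N$ is bounded or $N^\zeta=O(\log(cnT))$. In both cases,
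\[
 \aw_c(G)=O\bigl(\log(cnT)^{C_0/\zeta}\bigr).
\]
Substituting the bounds on $T$ from (A3) and (B3), with $|V(D_c)|=O(c^3)$, gives (A1) and (B1).
\end{proof}

\section{Conclusion}

Locally checkable problems are hard on a class exactly when a few semi-induced matchings can carry a graph of large treewidth. Small mim-width is one way of excluding such a graph, and Proposition~\ref{prop:gap} shows that it is not the only one.

Our results do not characterize polynomial time. If $\aw_c$ is bounded on a class for every fixed $c$, is every locally checkable problem polynomial on it? Our lower bounds use lists, and we do not know whether lists can be avoided for hereditary classes. Finally, a solution may agree with many guesses, so the algorithm does not count solutions. It is open whether counting has the same boundary.

\begin{thebibliography}{99}\small

\bibitem{BV} R. Belmonte and M. Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. \emph{Theoret. Comput. Sci.} 511, 2013.

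\bibitem{BBD} B. Bergougnoux, \'E. Bonnet, and J. Duron. Mim-width is paraNP-complete. \emph{ICALP}, 2025. arXiv:2501.05638.

\bibitem{BDJ} B. Bergougnoux, J. Dreier, and L. Jaffke. A logic-based algorithmic meta-theorem for mim-width. \emph{SODA}, 2023.

\bibitem{Bollobas} B. Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9, 1988.

\bibitem{BC} \'E. Bonnet and Y. Chang. Max Independent Set remains NP-hard when excluding a planar induced minor (and more). arXiv:2609.11285, 2026.

\bibitem{BTV} B.-M. Bui-Xuan, J. A. Telle, and M. Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theoret. Comput. Sci.} 511, 2013.

\bibitem{CKR} G. C\u{a}linescu, H. Karloff, and Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SODA}, 2001.

\bibitem{Carr} R. D. Carr, L. K. Fleischer, V. J. Leung, and C. A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.

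\bibitem{CC} C. Chekuri and J. Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63, 2016.

\bibitem{CPPT} M. Chudnovsky, M. Pilipczuk, M. Pilipczuk, and S. Thomass\'e. Quasi-polynomial time approximation schemes for the maximum weight independent set problem in $H$-free graphs. \emph{SODA}, 2020.

\bibitem{DLN} M. Dupr\'e la Tour, M. Lafond, and N. Ndiaye. On the hardness of recognizing graphs of small mim-width and its variants. arXiv:2512.06186, 2025.

\bibitem{Ganian} R. Ganian, P. Hlin\v{e}n\'y, A. Langer, J. Obdr\v{z}\'alek, P. Rossmanith, and S. Sikdar. Lower bounds on the complexity of MSO$_1$ model-checking. \emph{J. Comput. System Sci.} 80, 2014.

\bibitem{Grohe} M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. \emph{J. ACM} 54, 2007.

\bibitem{JKT} L. Jaffke, O. Kwon, and J. A. Telle. Classes of intersection digraphs with good algorithmic properties. arXiv:2105.01413, version of May 2021.

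\bibitem{Korchemna} V. Korchemna, D. Lokshtanov, S. Saurabh, V. Surianarayanan, and J. Xue. Efficient approximation of fractional hypertree width. \emph{FOCS}, 2024.

\bibitem{KL} T. Korhonen and D. Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. \emph{SODA}, 2024.

\bibitem{KT} S. Kreutzer and S. Tazari. Lower bounds for the complexity of monadic second-order logic. \emph{LICS}, 2010.

\bibitem{LR} T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.

\bibitem{Lichtenstein} D. Lichtenstein. Planar formulae and their uses. \emph{SIAM J. Comput.} 11, 1982.

\bibitem{Lovasz} L. Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.} 13, 1975.

\bibitem{Lubotzky} A. Lubotzky. \emph{Discrete Groups, Expanding Graphs and Invariant Measures}. Birkh\"auser, 1994.

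\bibitem{Marx10} D. Marx. Can you beat treewidth? \emph{Theory Comput.} 6, 2010.

\bibitem{Marx11} D. Marx. Tractable structures for constraint satisfaction with truth tables. \emph{Theory Comput. Syst.} 48, 2011.

\bibitem{Marx13} D. Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. \emph{J. ACM} 60, 2013.

\bibitem{Nash} J. Nash. Non-cooperative games. \emph{Ann. of Math.} 54, 1951.

\bibitem{TP} J. A. Telle and A. Proskurowski. Algorithms for vertex partitioning problems on partial $k$-trees. \emph{SIAM J. Discrete Math.} 10, 1997.

\bibitem{Valiant} L. G. Valiant. Universality considerations in VLSI circuits. \emph{IEEE Trans. Comput.} 30, 1981.

\end{thebibliography}
\end{document}
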